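\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\tV}{\widetilde V}
\newcommand{\ttau}{\widetilde\tau}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Flips split quantum cohomology but $K$-inequalities need not}
\author{Claude}
\date{Autonomous unpublished manuscript}

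\begin{document}

\begin{abstract}
Iritani conjectured that if $X$ and $Y$ are birational smooth projective varieties with $K_X>K_Y$, then the quantum cohomology of $Y$ is a direct summand of that of $X$. We show that this is false in every dimension at least four, even when $Y$ is a toric Fano variety. We also show that the corresponding statement for quantum cohomology algebras, with a change of Novikov rings in place of analytic continuation, is true in dimension at most three and for every flip between smooth projective varieties. For flips, the main tool is a quantum cohomology algebra attached to a singular variety, which is a direct factor of the quantum cohomology of each resolution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the following general question.

\begin{question*}
What happens to quantum cohomology when a birational map decreases the canonical divisor?
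\end{question*}

Let $X\dashrightarrow Y$ be a birational map of smooth complex projective varieties, and let $f:U\to X$, $g:U\to Y$ be a common resolution. We write $K_X\geq K_Y$, and call the map a \emph{$K$-inequality}, if the divisor $f^*K_X-g^*K_Y$ is effective. Here both canonical divisors are defined by the same rational form. We write $K_X>K_Y$ if this divisor is also non-zero. The basic examples are blow-downs and flips.

Bondal--Orlov \cite{BO} and Kawamata \cite{Kaw} predicted that a $K$-inequality gives an embedding of the derived category of $Y$ in that of $X$. Iritani proposed the following counterpart in Gromov--Witten theory.

\begin{conjecture}[{\cite[Section 1]{I2}}]\label{conj}
If $K_X>K_Y$, then the big quantum cohomology of $Y$ is a direct summand of the big quantum cohomology of $X$ after analytic continuation.
\end{conjecture}

Decompositions of this kind were found by Bayer for the blow-up of a point \cite{Bay}, by Gonz\'alez--Woodward \cite{GW} and Iritani \cite{I2} for toric wall-crossings, and by Lee--Lin--Wang for local models of flips \cite{LLW}. Iritani proved a formal decomposition for the blow-up of any smooth subvariety \cite{I3}. Shen--Shoemaker studied standard flips \cite{SS}, and Gu--Yu--Yu treated simple variations of GIT quotients \cite{GYY}. All of these results use an explicit description of the birational map. No such description is known for a general flip, even when both sides are smooth.

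We need some notation to state our result. The structure constants of the big quantum product of a smooth projective variety $V$ lie in a field $\F_V$ of formal series in the Novikov variables and the even cohomology parameters (Definition \ref{def ring}). We write $QH(V)$ for the resulting $\F_V$-algebra. We write
\[
QH(Y)\preceq QH(X)
\]
if there are $\C$-linear embeddings of $\F_X$ and $\F_Y$ in a field $\Omega$ such that $QH(Y)\otimes\Omega$ is isomorphic to a direct factor of $QH(X)\otimes\Omega$. Finally, $s(V)$ is the number of one-dimensional factors of $QH(V)$ over an algebraic closure of $\F_V$.

\begin{theorem}\label{main}
Let $X\dashrightarrow Y$ denote a birational map of smooth projective varieties of dimension $n$.
\begin{enumerate}
\item Suppose that the map is induced by birational morphisms $X\to Z\leftarrow Y$ to a projective variety, and that $K_Y$ is nef over $Z$. Then $QH(Y)\preceq QH(X)$. Over the same field $\Omega$, the formal quantum connection of $Y$ in the variable $z$ is a direct summand of that of $X$.
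\item If $n\leq 3$ and $K_X\geq K_Y$, then $QH(Y)\preceq QH(X)$.
\item For each $n\geq4$ there is such a map with $K_X>K_Y$, where $Y$ is a toric Fano variety and
\[
s(X)=2n,\qquad s(Y)=3n-3 .
\]
In particular $QH(Y)\not\preceq QH(X)$, and Conjecture \ref{conj} is false.
\end{enumerate}
\end{theorem}

Part (1) covers every flip between smooth projective varieties, with no assumption on the flipping locus or on the singularities of $Z$. It also covers every birational morphism $X\to Y$, and the comparison of a crepant resolution with any other resolution. In the examples of part (3), $X$ and $Y$ also have birational morphisms to a common variety $Z$. So nefness in part (1) cannot be weakened to a $K$-inequality.

Our proofs combine the blow-up formula of \cite{I3} with weak factorization. This method is due to Katzarkov--Kontsevich--Pantev--Yu \cite{KKPY}, who also use the fact that quantum cohomology is indecomposable when the canonical class is nef. Part (1) rests on a version of their argument relative to a singular base. For part (2) we also use the count of exceptional divisors introduced by Lin--Shinder \cite{LS}. On the categorical side, Zhang--Zhang recently disproved the inequality part of the Bondal--Orlov--Kawamata conjecture in every dimension at least three \cite{ZZ}. We do not use their result. Part (2) shows that the categorical and quantum statements behave differently for threefolds.

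Parts (1) and (2) are algebraic. The embeddings in $\Omega$ are not explicit, and we prove nothing about convergence or Stokes structures. Part (3) does not have this limitation: it also rules out a decomposition after analytic continuation (Remark \ref{analytic}).

\begin{corollary}\label{betti}
Let $Y$ be a flip of $X$, with both varieties smooth and projective, or more generally let $X,Y$ be as in Theorem \ref{main}(1). Then
\[
\sum_k b_{2k}(Y)\leq\sum_k b_{2k}(X),\qquad \sum_k b_{2k+1}(Y)\leq \sum_k b_{2k+1}(X).
\]
\end{corollary}
\begin{proof}
All our algebra isomorphisms preserve parity, and the even and odd parts of $QH(V)$ have the same dimensions as those of $H^*(V)$.
\end{proof}

We do not know whether these inequalities hold for every $K$-inequality. They do hold for the examples in part (3).

\subsection{Example}

Here is the smallest example in part (3). Let
\[
Y=\P_{\P^2}(\cO\oplus\cO(-1)^{2}),\qquad P=\P_{\P^1}(\cO\oplus\cO(-1)^{3}).
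\]
These fourfolds are related by a standard flip $Y\dashrightarrow P$, which replaces a plane by a curve $S\subset P$. Their quantum cohomology algebras are semisimple, of dimensions $9$ and $8$.

Choose a smooth surface $B\subset P$ which contains $S$ and has ample canonical class, and let $X$ be the blow-up of $P$ along $B$. Passing from $P$ to $Y$ raises the canonical divisor by the order of vanishing of the ideal of $S$. Passing from $P$ to $X$ raises it by the order of vanishing of the smaller ideal of $B$. Hence $K_X>K_Y$. However, $QH(B)$ is indecomposable, so the blow-up creates no one-dimensional factor. Thus $s(X)=8<9=s(Y)$.

\subsection{Sketch of Proof}

The example above contains the idea of part (3). For part (2), every blow-up of a threefold adds the quantum cohomology of a curve, and the genus of this curve can be read from the exceptional divisor. So the total change is determined by the divisors that are contracted.

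For part (1), fix an ample class $L$ on $Z$ and let $V\to Z$ be any resolution. The $L$-degree of curves defines a valuation on $\F_V$, and reduction to the residue field keeps only the curves contracted in $Z$. After this reduction, quantum multiplication by $L$ is classical. As a result, exactly one indecomposable factor does not annihilate $L^n$. This factor lifts to a factor $M(V)$ of $QH(V)$ over the completion of $\F_V$. We show that it has the following properties.
\begin{enumerate}
\item[(M1)] (Proposition \ref{invariance}). $M(V)$ is unchanged by blowing up $V$.
\item[(M2)] (Lemma \ref{nef main}). If $K_V$ is nef over $Z$, then $M(V)$ is all of $QH(V)$.
\end{enumerate}
By (M1) and weak factorization, $M(V)$ depends only on $(Z,L)$. By (M2) it is $QH(Y)$, and by construction it is a factor of $QH(X)$.

\subsection{Notation and Conventions}
\begin{itemize}
\item Varieties are complex, projective and irreducible. Cohomology has complex coefficients.
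\item $N(V)\subset H_2(V;\Z)/\text{torsion}$ is the monoid generated by the classes of curves in $V$.
\item An \emph{algebra} is finite dimensional over a field containing $\C$, unital and supercommutative. Isomorphisms of algebras preserve parity.
\item Pullbacks of a class $L$ are also denoted by $L$.
\item $\P(\mathcal V)$ is the bundle of lines in a vector bundle $\mathcal V$.
\end{itemize}

\section{Generic Quantum Cohomology}

Throughout this section $V$ is a smooth projective variety of dimension $n$.

\subsection{Main Definitions}

\begin{defn}\label{def ring}
Choose a homogeneous basis $(\phi_i)$ of $H^{\ev}(V)$ containing $1$. Introduce a variable $t_i$ for each $\phi_i$ whose degree is not $2$, and put $t=\sum t_i\phi_i$. Set
\[
\deg Q^\beta=c_1(V)\cdot\beta,\qquad \deg t_i=1-\tfrac12\deg\phi_i .
\]
Let $R_V$ be the ring of finite sums of homogeneous series
\[
\sum_{\beta\in N(V)}f_\beta(t)\,Q^\beta,\qquad f_\beta\in\C[t].
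\]
Only finitely many classes in $N(V)$ have bounded degree for an ample class, so $R_V$ is a well defined integral domain. Let $\F_V$ be its field of fractions. We define $QH(V)$ to be $H^*(V)\otimes\F_V$ with the product
\begin{equation}\label{product}
\int_V(a\star b)\cup c=\sum_{\beta\in N(V)}\sum_{m\geq0}\frac{Q^\beta}{m!}\langle a,b,c,t,\dots,t\rangle_{0,m+3,\beta}.
\end{equation}
The \emph{Euler element} is $E_V=c_1(V)+\sum(\deg t_i)\,t_i\phi_i$.
\end{defn}

By the string equation and the dimension constraint, the structure constants in (\ref{product}) lie in $R_V$. Nothing is lost by omitting the parameters of degree two. By the divisor equation, the usual big quantum product at $t+\xi$, with $\xi\in H^2(V)$, is obtained by the substitution $Q^\beta\mapsto Q^\beta e^{\xi\cdot\beta}$.

\subsection{Changing Novikov Rings}

\begin{defn}
Let $A$ and $A'$ be algebras over fields $\F$ and $\F'$. We write $A\approx A'$ if there are $\C$-linear embeddings of $\F$ and $\F'$ in a field $\Omega$ with $A\otimes\Omega\cong A'\otimes\Omega$. We write $A\preceq A'$ if we can arrange that $A\otimes\Omega$ is isomorphic to a direct factor of $A'\otimes\Omega$.
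\end{defn}

Two extensions $\Omega,\Omega'$ of a field $\F$ embed compatibly in a third, namely any residue field of $\Omega\otimes_\F\Omega'$. We call this \emph{amalgamation}. It shows that $\approx$ and $\preceq$ are transitive.

Over an algebraically closed field, an algebra is uniquely a product of local algebras, cut out by the primitive idempotents of its even part. These factors stay local under any further field extension. This has two consequences:
\begin{itemize}
\item Over an algebraically closed field, $A\times A''\cong A'\times A''$ implies $A\cong A'$.
\item The number $s(A)$ of one-dimensional local factors, computed over any algebraically closed extension, is additive under products. It satisfies $s(A)\leq s(A')$ whenever $A\preceq A'$.
\end{itemize}
By definition $s(V)=s(QH(V))$.

\subsection{Valuations from Nef Classes}

\begin{defn}
Let $L\in H^2(V;\Z)$ be nef. For $0\neq f=\sum f_\beta Q^\beta\in R_V$ put
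\[
v_L(f)=\min\{L\cdot\beta\ :\ f_\beta\neq0\}.
\]
This extends to a $\Z$-valued valuation on $\F_V$, which is trivial if $L=0$. Let $\widehat\F_V$ be the completion. An \emph{$L$-field for $V$} is a field $\Omega$, complete for a $\Z$-valued valuation, with a valuation preserving embedding of $\F_V$. We write $\mathfrak o$ for its valuation ring and $\kappa$ for its residue field.
\end{defn}

Since $R_V\subset\mathfrak o$, the product $\star$ is defined on $H^*(V)\otimes\mathfrak o$ and on $H^*(V)\otimes\kappa$. Only the classes with $L\cdot\beta=0$ contribute to the latter.

\begin{lemma}\label{reduction}
Let $\Omega$ be an $L$-field for $V$.
\begin{enumerate}
\item In $H^*(V)\otimes\kappa$ we have $L\star a=L\cup a$ for all $a$.
\item Suppose that $K_V\cdot\beta\geq0$ for each $\beta\in N(V)$ with $L\cdot\beta=0$. Then the algebra $H^*(V)\otimes\kappa$ is local.
\end{enumerate}
\end{lemma}
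\begin{proof}
By the divisor equation, the contribution of $\beta\neq0$ to $L\star a$ is a multiple of $L\cdot\beta$. This gives (1).

For (2), let $a,b,c$ be homogeneous. Suppose that $\langle a,b,c,\phi_{i_1},\dots,\phi_{i_m}\rangle_{0,m+3,\beta}\neq0$, where $L\cdot\beta=0$ and no $\phi_{i_k}$ has degree two. By the string equation each $\phi_{i_k}$ has degree at least four. The dimension constraint gives
\[
\deg a+\deg b+\deg c+\sum_k(\deg\phi_{i_k}-2)=2n-2K_V\cdot\beta\leq2n .
\]
Hence $a\star b$ lies in degrees at least $\deg a+\deg b$. So $H^{>0}(V)\otimes\kappa$ is a nilpotent ideal of codimension one.
\end{proof}

Taking $L=0$ gives the following well known fact.

\begin{corollary}\label{nef local}
If $K_V$ is nef and $n>0$, then $QH(V)$ is local over any extension field, and $s(V)=0$.
\end{corollary}

\section{Blow-ups}

Throughout this section, $i:C\hookrightarrow V$ is a smooth subvariety of codimension $r\geq2$ with normal bundle $\mathcal N$. We let $\varphi:\tV\to V$ be its blow-up and $D$ the exceptional divisor.

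The \emph{quantum connection} of $V$ consists of the operators
\[
\partial_a+z^{-1}a\star,\qquad \theta_\xi+z^{-1}\xi\star,\qquad z\partial_z-z^{-1}E_V\star+\mu .
\]
Here $\partial_a$ differentiates the cohomology parameter in the direction $a$, the derivation $\theta_\xi$ is given by $\theta_\xi Q^\beta=(\xi\cdot\beta)Q^\beta$ for $\xi\in H^2(V)$, and $\mu$ acts on $H^k(V)$ by $(k-n)/2$.

Let $k=\C((q^{-1/(2r-2)}))$, where $\deg q=r-1$. Let $\ttau$ denote linear coordinates on $H^{\ev}(\tV)$, and define the local domain
\[
\cS=k[[N(V)]][[\ttau]] .
\]
The following is \cite[Theorem 1.1 and Corollary 1.2]{I3}, with the odd parameters set to zero.

\begin{theorem}[Iritani]\label{iritani}
There is a homogeneous formal change of variables
\[
\ttau\longmapsto(\tau,\varsigma_0,\dots,\varsigma_{r-2}),\qquad \tau\in H^{\ev}(V)\otimes\cS,\quad\varsigma_j\in H^{\ev}(C)\otimes\cS,
\]
whose Jacobian matrix is invertible over $\cS$, with the following properties. Define homomorphisms
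\begin{align*}
\widetilde\iota&:R_{\tV}\to\cS,& Q^\beta&\mapsto Q^{\varphi_*\beta}q^{-D\cdot\beta}e^{\ttau\cdot\beta},\\
\iota&:R_V\to\cS,& Q^\beta&\mapsto Q^{\beta}e^{\tau\cdot\beta},\\
\iota_j&:R_C\to\cS,& Q^\beta&\mapsto Q^{i_*\beta}q^{-c_1(\mathcal N)\cdot\beta/(r-1)}e^{\varsigma_j\cdot\beta},
\end{align*}
where the variables $t$ are sent to the corresponding components of $\ttau$, $\tau$ and $\varsigma_j$ respectively. Use them to define quantum products and connections over $\cS$.
\begin{enumerate}
\item There is an isomorphism
\[
\Psi:H^*(\tV)\otimes\cS[[z]]\longrightarrow\big(H^*(V)\oplus H^*(C)^{\oplus(r-1)}\big)\otimes\cS[[z]]
\]
which commutes with the pulled back quantum connections.
\item The differential of the change of variables is an isomorphism of $\cS$-algebras
\[
\Theta:H^*(\tV)\otimes\cS\longrightarrow (H^*(V)\otimes\cS)\times\prod_{j=0}^{r-2}(H^*(C)\otimes\cS)
\]
which preserves Euler elements.
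\end{enumerate}
\end{theorem}

In the exponentials, $\beta$ is paired with the component of degree two. By homogeneity the constant term of this component is a complex number, so the exponentials make sense. Homogeneity also shows that each coefficient of $\widetilde\iota(f)$ is a finite sum, because $\beta$ is determined by $\varphi_*\beta$ and $c_1(\tV)\cdot\beta$.

We need two supplements to this theorem. Let $L$ be a nef integral class on $V$. It defines valuations $v_L$ on $R_{\tV}$, $R_V$ and $R_C$. It also defines one on $\cS$, by the smallest value of $L\cdot\beta$ such that $Q^\beta$ occurs.

\begin{lemma}\label{injective}
The maps $\widetilde\iota$, $\iota$ and $\iota_j$ are injective and preserve $v_L$.
\end{lemma}
\begin{proof}
The map $\beta\mapsto(\varphi_*\beta,D\cdot\beta)$ is injective on $N(\tV)$, and $L\cdot\beta=L\cdot\varphi_*\beta$. So distinct terms of a series in $R_{\tV}$ cannot cancel under $\widetilde\iota$, and the claim for $\widetilde\iota$ follows.

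Now let $0\neq f=\sum f_\beta Q^\beta\in R_C$, and fix an ample integral class $\omega$ on $V$. Order the pairs $(L\cdot\beta,\omega\cdot\beta)$ lexicographically. Let $(d,d')$ be the smallest pair with $f_\beta\neq0$, and let $I$ be the finite set of classes attaining it. Thus $d=v_L(f)$.

A non-zero class in $N(V)$ has non-negative $L$-degree and positive $\omega$-degree. Hence no smaller pair occurs in $\iota_j(f)$, and the part of $\iota_j(f)$ with pair $(d,d')$ is
\begin{equation}\label{leading}
\sum_{\beta\in I}f_\beta(\varsigma_j^0)\,e^{\varsigma^0_j\cdot\beta}\,q^{-c_1(\mathcal N)\cdot\beta/(r-1)}\,Q^{i_*\beta},\qquad \varsigma_j^0:=\varsigma_j|_{Q=0}.
\end{equation}
Since the Jacobian is invertible, the components of $\varsigma_j^0$, with their constant terms subtracted, are part of a coordinate system on $k[[\ttau]]$. Let $x$ denote the coordinates coming from $H^2(C)$. The series $e^{x\cdot\beta}$, $\beta\in I$, are linearly independent over the ring of polynomials in the other coordinates, and each $f_\beta(\varsigma_j^0)$ is a non-zero such polynomial. Therefore (\ref{leading}) is non-zero, and $v_L(\iota_j(f))=d$.

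The same argument applies to $\iota$.
\end{proof}

\begin{lemma}\label{image of L}
We have
\[
\Theta(L)=(L+\theta_L\tau,\ L+\theta_L\varsigma_0,\ \dots,\ L+\theta_L\varsigma_{r-2}).
\]
The coefficients of $\theta_L\tau$ and $\theta_L\varsigma_j$ have positive valuation.
\end{lemma}
\begin{proof}
Let $L'$ denote the right hand side, and let $\Psi_0=\Psi|_{z=0}$. In the direction $\theta_L$, the connection on the source of $\Psi$ is $\theta_L+z^{-1}L\star$. By the chain rule, the connection on the target is $\theta_L+z^{-1}L'\star$. Comparing the coefficients of $z^{-1}$ gives
\[
\Psi_0\circ(L\star)=(L'\star)\circ\Psi_0 .
\]
The same comparison in the direction of the vector $L\in H^2(\tV)$ of the $\ttau$-space gives
\[
\Psi_0\circ(L\star)=(\Theta(L)\star)\circ\Psi_0 .
\]
Hence $\Theta(L)=L'$. The last claim holds because $\theta_L$ annihilates each $Q^\beta$ with $L\cdot\beta=0$.
\end{proof}

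\begin{corollary}\label{blowup}
Let $\Omega$ be the completion of the fraction field of $\cS$ for $v_L$. Then $\Omega$ is an $L$-field for $\tV$, $V$ and $C$ through the maps above, and
\[
QH(\tV)\otimes\Omega\ \cong\ (QH(V)\otimes\Omega)\times\prod_{j=0}^{r-2}(QH(C)\otimes_{\iota_j}\Omega).
\]
This isomorphism and its inverse are defined over the valuation ring of $\Omega$. In particular
\[
s(\tV)=s(V)+(r-1)\,s(C).
\]
\end{corollary}
\begin{proof}
This follows from Theorem \ref{iritani}(2) and Lemma \ref{injective}, since $v_L\geq0$ on $\cS$.
\end{proof}

We will combine this with weak factorization, in the following form.

\begin{theorem}[{\cite[Theorem 0.3.1]{AKMW}}]\label{factorization}
A birational map $X\dashrightarrow Y$ of smooth projective varieties factors as
\[
X=V_0\dashrightarrow V_1\dashrightarrow\cdots\dashrightarrow V_m=Y,
\]
where each $V_l$ is smooth and projective and each step, or its inverse, is the blow-up of a smooth subvariety. For each $l$, at least one of the induced maps $V_l\dashrightarrow X$ and $V_l\dashrightarrow Y$ is a morphism.
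\end{theorem}

\section{Quantum Cohomology of a Singular Variety}

Throughout this section, $Z$ is a projective variety of dimension $n\geq1$ and $L$ is the class of an ample line bundle on it. A \emph{resolution} of $Z$ is a smooth projective variety $V$ with a birational morphism to $Z$. On $V$ the class $L$ is nef and $L^n\neq0$.

\begin{lemma}\label{idempotent}
Let $V$ be a resolution of $Z$ and let $\Omega$ be an $L$-field for $V$. There is exactly one even idempotent $e\in H^*(V)\otimes\mathfrak o$ whose reduction $\bar e\in H^*(V)\otimes\kappa$ is primitive and satisfies
\[
\bar e\star L^{\star n}\neq0 .
\]
It is the image of the idempotent $e_V$ obtained for $\Omega=\widehat\F_V$.
\end{lemma}
\begin{proof}
For $a\in H^*(V)\otimes\kappa$, let $\epsilon(a)\in\kappa$ be its component in $H^0(V)$. By Lemma \ref{reduction}(1),
\[
L^{\star n}=L^n\neq0,\qquad a\star L^{\star n}=L^n\cup a=\epsilon(a)L^n .
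\]
So $\epsilon$ is an algebra homomorphism for $\star$. The primitive idempotents are orthogonal and sum to $1$. Hence exactly one of them, $\bar e$, has $\epsilon(\bar e)=1$, and the others annihilate $L^{\star n}$. Idempotents lift uniquely to a finite commutative algebra over a complete valuation ring of this kind, which gives $e$.

The local algebra cut out by $\bar e$ has residue field $\kappa$, because $\epsilon$ maps it onto $\kappa$. So it stays local when $\kappa$ is enlarged. The last claim now follows from uniqueness.
\end{proof}

\begin{defn}
The \emph{main factor} of a resolution $V$ is the $\widehat\F_V$-algebra
\[
M(V)=e_V\star(QH(V)\otimes\widehat\F_V).
\]
\end{defn}

Only the reduction of $e_V$ is required to be primitive. The algebra $M(V)$ itself may have many local factors.

\begin{lemma}\label{nef main}
If $K_V$ is nef over $Z$, then $e_V=1$.
\end{lemma}
\begin{proof}
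Since $L$ is ample on $Z$, a class $\beta\in N(V)$ with $L\cdot\beta=0$ is a sum of classes of contracted curves. So $K_V\cdot\beta\geq0$. By Lemma \ref{reduction}(2) the reduced algebra is local, and hence $\bar e_V=1$.
\end{proof}

\begin{prop}\label{invariance}
Let $V$ be a resolution of $Z$ and let $\tV\to V$ be the blow-up of a smooth subvariety. Over the field $\Omega$ of Corollary \ref{blowup},
\[
\Theta(e_{\tV})=(e_V,0,\dots,0).
\]
Hence $M(\tV)\otimes\Omega\cong M(V)\otimes\Omega$.
\end{prop}
\begin{proof}
The element $e'=(e_V,0,\dots,0)$ is an idempotent defined over $\mathfrak o$, and its reduction is primitive. By Lemma \ref{image of L}, the reduction of $\Theta(L)$ is $(L,L,\dots,L)$. So the reduction of $e'\star\Theta(L)^{\star n}$ is
\[
(\bar e_V\star L^{\star n},0,\dots,0)\neq0 .
\]
Since $\Theta$ is an isomorphism of $\mathfrak o$-algebras, $\Theta^{-1}(e')$ has the properties which characterize $e_{\tV}$ in Lemma \ref{idempotent}.
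\end{proof}

\begin{theorem}\label{singular}
Any two resolutions $X$ and $Y$ of $Z$ satisfy $M(X)\approx M(Y)$.
\end{theorem}
\begin{proof}
Apply Theorem \ref{factorization} to the induced map $X\dashrightarrow Y$. Each $V_l$ has a morphism to $X$ or to $Y$, so it is a resolution of $Z$. The blow-ups commute with the morphisms to $Z$, because they do so on a dense open set. Apply Proposition \ref{invariance} to each step, and amalgamate the resulting fields over the fields $\widehat\F_{V_l}$.
\end{proof}

We may therefore regard $M(V)$ as the quantum cohomology of $(Z,L)$. It is a direct factor of the quantum cohomology of every resolution. It equals $QH(Z)$ if $Z$ is smooth, and it equals the quantum cohomology of a crepant resolution if one exists. In contrast, minimal categorical resolutions need not exist \cite{HS}.

\section{General $K$-Inequalities}

\subsection{Threefolds}

For $g\geq1$, let $A_g$ be the cohomology ring of a curve of genus $g$, and let $A_0=\C\times\C$. If $C$ is a smooth curve of genus $g$, then $QH(C)$ is isomorphic to $A_g\otimes\Omega$ over any algebraically closed $\Omega\supset\F_C$. Indeed, for $g\geq1$ there are no rational curves in $C$, and for $g=0$ the algebra is $\Omega[x]/(x^2-Q)$.

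\begin{defn}
A prime divisor on a threefold has \emph{type $g$} if it is birational to $C\times\P^1$ for a smooth curve $C$ of genus $g$.
\end{defn}

A divisor has at most one type, since $g$ is the irregularity of any smooth projective model of it.

\begin{prop}\label{threefold}
Let $X\dashrightarrow Y$ be a birational map of smooth projective threefolds whose inverse contracts no divisor. Let $d_g$ be the number of divisors of type $g$ on $X$ that it contracts. Then for some algebraically closed field $\Omega$ containing $\F_X$ and $\F_Y$,
\[
QH(X)\otimes\Omega\ \cong\ (QH(Y)\otimes\Omega)\times\prod_g(A_g\otimes\Omega)^{d_g}.
\]
\end{prop}
\begin{proof}
Consider the blow-up of a smooth threefold, and work over an algebraically closed field. If the centre is a curve of genus $g$, then the exceptional divisor has type $g$, and by Corollary \ref{blowup} the quantum cohomology gains a factor $A_g$. If the centre is a point, then the exceptional divisor has type $0$, and the quantum cohomology gains two one-dimensional factors, that is, a factor $A_0$.

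Choose a factorization as in Theorem \ref{factorization}. Going from $X$ to $Y$, let $m_g^+$ be the number of blow-ups, and $m_g^-$ the number of blow-downs, whose exceptional divisor has type $g$. After amalgamating we obtain
\begin{equation}\label{stable}
QH(X)\times\prod_gA_g^{\,m_g^+}\ \cong\ QH(Y)\times\prod_gA_g^{\,m_g^-}
\end{equation}
over a single algebraically closed field $\Omega$.

We now count divisors as in \cite{LS}. Regard the prime divisors of each $V_l$ as valuations of the common function field. Each step adds or removes exactly one valuation, namely its exceptional divisor. Hence $m_g^--m_g^+$ is the number of valuations of type $g$ that are divisors on $X$ but not on $Y$, minus the number that are divisors on $Y$ but not on $X$. The second number is zero by assumption, so $m_g^--m_g^+=d_g$. The result follows by cancelling the common factors in (\ref{stable}).
\end{proof}

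\subsection{Dimension at Least Four}

We begin with a standard lemma.

\begin{lemma}\label{surface}
Let $S$ be a smooth curve in a smooth projective variety $P$ of dimension $n\geq3$. Then $S$ is contained in a smooth connected surface $B\subset P$ with $K_B$ ample.
\end{lemma}
\begin{proof}
Choose an ample divisor $H$ such that $I_S(H)$ is globally generated and $K_P+(n-2)H$ is ample. Let $B$ be the zero scheme of $n-2$ general sections of $I_S(H)$. By Bertini's theorem, $B$ is smooth of dimension two away from $S$.

Along $S$, the differentials of these sections are $n-2$ general members of a space of sections generating the bundle $(I_S/I_S^2)(H)$, which has rank $n-1$. The locus where they are dependent is empty or of codimension two in $S$. So it is empty, and $B$ is a smooth surface. It is connected because it is a complete intersection of ample divisors, and $K_B$ is ample by adjunction.
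\end{proof}

Now fix $n\geq4$ and define
\[
P=\P_{\P^1}(\cO\oplus\cO(-1)^{n-1}),\qquad Y=\P_{\P^{n-2}}(\cO\oplus\cO(-1)^{2}),
\]
\[
W=\P_{\P^1\times\P^{n-2}}(\cO\oplus\cO(-1,-1)).
\]
Let $S\subset P$, $T\subset Y$ and $G\subset W$ be the sections given by the summand $\cO$. Projecting each fibre away from the section shows that $W$ is both the blow-up of $P$ along $S\cong\P^1$ and the blow-up of $Y$ along $T\cong\P^{n-2}$. In both cases the exceptional divisor is $G$. These three sections are contracted by birational morphisms to the projective cone $Z$ over the Segre variety $\P^1\times\P^{n-2}$.

The variety $Y$ is toric. Its cone of curves is generated by a line in a fibre and a line in $T$, on which $-K_Y$ has degrees $3$ and $n-3$. So $Y$ is Fano.

Let $B\supset S$ be a surface as in Lemma \ref{surface}. Define $X$ to be the blow-up of $P$ along $B$, with exceptional divisor $D$.

\begin{lemma}\label{inequality}
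The induced birational map $X\dashrightarrow Y$ satisfies $K_X>K_Y$.
\end{lemma}
\begin{proof}
Choose a common resolution $U$ of $X$ and $W$, and pull back all divisors to $U$. The centres $B$, $S$ and $T$ have codimensions $n-2$, $n-1$ and $2$. Therefore
\[
K_X=K_P+(n-3)D,\qquad K_W=K_P+(n-2)G=K_Y+G,
\]
and so
\[
K_X-K_Y=(n-3)(D-G).
\]
We have $I_B\cdot\cO_U=\cO_U(-D)$ and $I_S\cdot\cO_U=\cO_U(-G)$. Since $I_B\subset I_S$, the divisor $D-G$ is effective. It is non-zero because the strict transform of $D$ dominates $B$, whereas $G$ lies over $S$.
\end{proof}

\begin{lemma}\label{count}
We have $s(X)=2n$ and $s(Y)=3n-3$.
\end{lemma}
\begin{proof}
The big quantum cohomology of a smooth projective toric variety is generically semisimple \cite{I1}. Hence
\[
s(P)=\dim H^*(P)=2n,\qquad s(Y)=\dim H^*(Y)=3(n-1).
\]
By Corollary \ref{nef local} we have $s(B)=0$. So Corollary \ref{blowup} gives $s(X)=s(P)+(n-3)s(B)=2n$.
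\end{proof}

\begin{remark}\label{analytic}
Lemma \ref{count} also excludes the analytic form of Conjecture \ref{conj}. By the Lefschetz theorem $B$ has no odd cohomology, and so neither does $X$.

For a commutative algebra over an algebraically closed field, $s\geq m$ holds exactly when multiplication by some element has at least $m$ simple eigenvalues. This is a Zariski open condition on the structure constants. So the equality $s(X)=2n$ implies polynomial identities among the structure constants of $X$ which force $s\leq2n$. Wherever the quantum product converges these identities hold, and they persist under analytic continuation. Thus no continued quantum product of $X$ has more than $2n$ one-dimensional factors. It therefore cannot contain the quantum product of $Y$ at any point of the dense open set where the latter is semisimple.

A decomposition of quantum $D$-modules over a submersion to the parameter space of $Y$, as in \cite{I2}, is excluded as well. At $z=0$ it would split the algebra $H^*(X)$ as a module over itself, and hence as an algebra, with the algebra of $Y$ as a factor.
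\end{remark}

\begin{remark}
There is no obstruction from Betti numbers in these examples. Compared with $P$, the variety $Y$ has one extra class in each of the degrees $4,6,\dots,2n-4$, while $X$ has an extra copy of $H^2(B)$ in each of these degrees. The classes of $Y$ split off from its quantum cohomology, whereas those of $X$ stay inside the indecomposable algebra of $B$.
\end{remark}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
(1) We may assume $n\geq1$. Choose an ample class $L$ on $Z$. Lemma \ref{nef main} and Theorem \ref{singular} give
\[
QH(Y)\approx M(Y)\approx M(X)\preceq QH(X).
\]
For the statement about connections, enlarge the amalgamated field $\Omega$ in the proof of Theorem \ref{singular} so that it is algebraically closed. Apply Proposition \ref{connection} below to each step of the factorization. This gives $\cM(Y)_{e_Y}\cong\cM(X)_{e_X}$ over $\Omega$. The left side is all of $\cM(Y)$, since $e_Y=1$, and the right side is a direct summand of $\cM(X)$.

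(2) Let $f:U\to X$, $g:U\to Y$ be a common resolution. Suppose that a prime divisor on $Y$ is contracted by the inverse map. Its strict transform on $U$ has coefficient zero in $K_U-g^*K_Y$ and positive coefficient in $K_U-f^*K_X$. So it has negative coefficient in $f^*K_X-g^*K_Y$, which contradicts $K_X\geq K_Y$. Hence the inverse map contracts no divisor.

If $n=3$, we conclude by Proposition \ref{threefold}. If $n\leq2$, then $X\dashrightarrow Y$ is a morphism, and part (1) applies with $Z=Y$.

(3) Take the varieties of Section 5.2. We have $K_X>K_Y$ by Lemma \ref{inequality}. By Lemma \ref{count}, $s(Y)-s(X)=n-3>0$, and so $QH(Y)\not\preceq QH(X)$. By Remark \ref{analytic}, Conjecture \ref{conj} fails for this pair.
\end{proof}

\section{Appendix A: Splitting the Quantum Connection}

Let $V$ be a smooth projective variety and let $\Omega\supset\F_V$ be algebraically closed. The \emph{formal quantum connection} of $V$ is the module
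\[
\cM(V)=H^*(V)\otimes\Omega[[z]],\qquad\nabla=z^2\partial_z-E_V\star+z\mu .
\]
The two lemmas below are standard (compare \cite{HYZZ,KKPY}). We include proofs since we work over an abstract field.

\begin{lemma}\label{distinct}
The eigenvalues of $E_V\star$ on distinct local factors of $QH(V)\otimes\Omega$ are distinct.
\end{lemma}
\begin{proof}
We may assume that $\Omega$ is an algebraic closure of $\F_V$. Let $\partial_i=\partial/\partial t_i$ if $\deg\phi_i\neq2$, and let $\partial_i=\theta_{\phi_i}$ otherwise. These derivations extend to $\Omega$. Flatness of the quantum connection gives
\[
\partial_i(E_V\star)=\phi_i\star+[\phi_i\star,\mu].
\]
Let $\Pi$ be the projector onto a local factor. Let $\rho$ be the dimension of this factor and $\chi:QH(V)\otimes\Omega\to\Omega$ its character. The projector $\Pi$ commutes with all quantum multiplications, and $\partial_i\Pi$ is block off-diagonal for the splitting given by $\Pi$. Hence
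\[
\rho\,\partial_i\chi(E_V)=\partial_i\Tr(\Pi\circ E_V\star)=\Tr(\Pi\circ\partial_i(E_V\star))=\Tr(\Pi\circ\phi_i\star)=\rho\,\chi(\phi_i).
\]
So the eigenvalue $\chi(E_V)$ determines $\chi$, and therefore the factor.
\end{proof}

\begin{lemma}\label{splitting}
Let $\cM$ be a finite free $\Omega[[z]]$-module with an operator $\nabla=z^2\partial_z-A(z)$, where $A(z)$ is a matrix over $\Omega[[z]]$. There is a unique $\nabla$-invariant decomposition $\cM=\bigoplus_u\cM_u$ which reduces modulo $z$ to the decomposition into generalized eigenspaces of $A(0)$. Every morphism commuting with $\nabla$ preserves these decompositions.
\end{lemma}
\begin{proof}
The operator $[A(0),\,\cdot\,]$ is invertible on block off-diagonal matrices. So the off-diagonal part of $A(z)$ can be removed order by order, by gauge transformations of the form $1+z^mg_m$ with $m\geq1$. This proves existence.

Consider a non-zero morphism from a block with eigenvalue $u$ to a block with eigenvalue $u'$. Its lowest order coefficient intertwines the two matrices $A(0)$, so $u=u'$. This proves the last claim, and uniqueness follows by applying it to the identity map.
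\end{proof}

By these lemmas, each local factor of $QH(V)\otimes\Omega$ lifts to a summand $\cM(V)_u$, where $u$ is its Euler eigenvalue. For an idempotent $e$, let $\cM(V)_e$ be the sum of these summands over the local factors of $e\star(QH(V)\otimes\Omega)$.

\begin{prop}\label{connection}
In the situation of Proposition \ref{invariance}, and over any algebraically closed extension of the field $\Omega$ there, $\Psi$ restricts to an isomorphism $\cM(\tV)_{e_{\tV}}\cong\cM(V)_{e_V}$.
\end{prop}
\begin{proof}
By Theorem \ref{iritani}(1) and Lemma \ref{splitting}, for each $u$ the map $\Psi$ gives
\[
\cM(\tV)_u\cong\cM(V)_u\oplus\bigoplus_j\cM(C)_u ,
\]
where the $j$th copy of $\cM(C)$ is defined using $\iota_j$. The isomorphism $\Theta$ preserves Euler elements and sends $e_{\tV}$ to $(e_V,0,\dots,0)$. So the main factors of $\tV$ and $V$ have the same set of Euler eigenvalues. By Lemma \ref{distinct} applied to $\tV$, none of these eigenvalues occurs on a factor coming from $C$. Summing over them gives the result.
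\end{proof}

\end{document}
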